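\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\et}{et}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
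\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Chow motives associated to arbitrary algebraic Hecke characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flapan and Lang showed that certain Hecke characters $\lambda^a\overline{\lambda}^{n-a}$ coming from the curves $y^e=\gamma x^f+\delta$ share almost all of their Euler factors with a Chow motive over $\Q(\gamma,\delta)$. Let $\chi$ be any algebraic Hecke character of a number field $k$, and let $F$ be any subfield of $k$. We give a necessary and sufficient condition for such a Chow motive to exist over $F$. When the condition holds, the motive can be chosen to have the correct Euler factor at every prime, and it is cut out on a power of a curve by products of divisors. For Galois-equivariant characters the obstruction is a quaternion algebra over $\Q$. In the setting of Shimura and Taniyama we determine which algebras occur, and find that there is no obstruction if $F$ has odd degree. We also answer the question of Flapan and Lang on the descent of $M(\lambda^a\overline{\lambda}^{n-a})$.
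\end{abstract}

\maketitle

\section{Introduction}
Algebraic automorphic representations are expected to come from motives. Even for $\mathrm{GL}_1$, this expectation raises two separate problems. One has to produce algebraic cycles that cut out the motive, and one has to decide over which fields, and with which coefficients, the motive exists. An algebraic Hecke character $\chi$ of a number field $k$ with values in a number field $K$ has a standard motive $M_K(\chi)$ \cite[\S I.4]{Schappacher}, but it is built from absolute Hodge cycles, it lives over $k$, and it has coefficients in $K$. On the other hand, the work of Shimura and Taniyama shows that $L(\chi,s)$ is sometimes the $L$-function of an abelian variety over a proper subfield $F$ of $k$ \cite{ST,Shimura,Milne72}.

Flapan and Lang \cite[Theorem 1.1]{FL} found examples of this behavior in higher weight. They start with the character $\lambda$ of a CM factor of the Jacobian of one of Weil's curves $y^e=\gamma x^f+\delta$. They assume that $(e,f)=1$, that $F=\Q(\gamma,\delta)$ is linearly disjoint from $\Q(\zeta_e,\zeta_f)$, and that the curve has an $F$-point. For $n/2<a\le n$, with $a=n$ unless $F$ is totally real, they construct a Chow motive over $F$ whose Euler factors at the primes of good reduction are those of $\lambda^a\overline{\lambda}^{n-a}$.

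In this paper we determine all the characters $\chi$ and subfields $F\subseteq k$ for which such a Chow motive exists. We also allow coefficients in any number field $E$; the case treated in \cite{FL} is $E=\Q$. For a prime $\p$ of $F$, put
\[
P_\p(\chi,T)=\prod_{\fP\mid\p}\bigl(1-\chi(\fP)T^{f(\fP/\p)}\bigr),\qquad\text{so that}\qquad L(\chi,s)=\prod_\p P_\p(\chi,\Nm\p^{-s})^{-1}.
\]
We say that a motive over $F$ \emph{matches} $\chi$ if its Euler factors are given by these polynomials at all primes, and that it \emph{almost matches} $\chi$ if this holds with finitely many exceptions (Definition \ref{match}). An embedding $j\colon\Qb\hookrightarrow\Qb_\ell$ turns $\chi$ into a character $\chi_j$ of $G_k$. Write $\rho_j=\Ind_{G_k}^{G_F}\chi_j$, and let $E_j$ be the closure of $j(E)$. Finally, let $\tilde{k}$ be the Galois closure of $k/F$, let $\Q(\chi)$ be the field of values of $\chi$, and set $\Delta=[\tilde{k}:F]\cdot\disc\Q(\chi)$. Our main result is as follows.

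\begin{thm}\label{main thm}
Let $\chi$ be an algebraic Hecke character of $k$ of weight $w$, let $F\subseteq k$, and let $E$ be a number field. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some Chow motive over $F$ with coefficients in $E$ almost matches $\chi$.
\item Some Chow motive $(C^n,p,r)$ over $F$ with coefficients in $E$ matches $\chi$, where $C$ is a curve and the projector $p$ is, over $\Qb$, a rational linear combination of products of divisors.
\item The following three conditions hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P_\p(\chi,T)\in E[T]$ for almost all $\p$;
\item $\rho_j$ can be defined over $E_j$ for every $j\colon\Qb\hookrightarrow\Qb_\ell$ with $\ell\mid\Delta$;
\item if $E$ has a real place, then for some $j$ there is a perfect, $(-1)^w$-symmetric, $G_F$-equivariant pairing $\rho_j\times\rho_j\to\Qb_\ell(-w)$.
\end{enumerate}
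\end{enumerate}
\end{thm}

The geometric input is Theorem \ref{lifting}, which attaches to every pure CM motive $N$ over a number field a Chow motive $\Ch(N)$ of the form described in (b), compatibly with base change.

The characters in \cite{FL} are Galois-equivariant, and for such characters the answer is more explicit. Let $K$ be a CM field that is Galois over $\Q$, let $k/F$ be Galois, and let $\phi\colon\Gal(k/F)\to\Gal(K/\Q)$ be an isomorphism. A $K$-valued character $\chi$ of $k$ is \emph{$\phi$-equivariant} if $\chi(\sigma\fa)=\phi(\sigma)(\chi(\fa))$ for all $\sigma$ and $\fa$. The basic example comes from an abelian variety $A/F$ with the following property:
\begin{equation}\label{ST condition}
\End^0(A_{\Qb})\text{ contains a $G_F$-stable CM field $K$ of degree $2\dim A$ with $K^{G_F}=\Q$.}
\end{equation}
Here $k$ is the field of definition of the endomorphisms in $K$, the map $\phi$ is the Galois action on them, and the character is the Hecke character $\lambda_A$ of $A_k$. The abelian varieties in \cite{FL} all satisfy \eqref{ST condition}.

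\begin{thm}\label{quaternion thm}
To every $\phi$-equivariant character $\chi$ one can attach a quaternion algebra $D_\chi$ over $\Q$, whose Brauer class is multiplicative in $\chi$, with the following properties.
\begin{enumerate}
\item If $D_\chi$ is split, then there is a Chow motive $M$ over $F$ that matches $\chi$, so that
\[
L(M/F,s)=L(\chi,s),
\]
and satisfies $M_k\cong\Ch(M_K(\chi))$. If $D_\chi$ is not split and $K=\Q(\chi)$, then no Chow motive over $F$ almost matches $\chi$.
\item If $A/F$ satisfies \eqref{ST condition}, then $D_\chi$ is split for $\chi=\lambda_A^a\overline{\lambda}_A^{\,b}$ and all $a,b\in\Z$. More generally, it is split for $\chi=\prod_\tau(\tau\circ\lambda_A)^{a_\tau}$, where $\tau$ runs over the center of $\Gal(K/\Q)$ and $a_\tau\in\Z$.
\item Suppose that $F\cap K=\Q$, that $k=FK$, and that $\phi$ is restriction. Then $F$ splits $D_\chi$. In particular, if $[F:\Q]$ is odd, then every equivariant character is matched by a Chow motive over $F$.
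\item For any number field $F$, every quaternion algebra over $\Q$ that is split by $F$ is of the form $D_\chi$, for some $K$ and $\chi$ as in \textup{(3)} with $K=\Q(\chi)$.
\end{enumerate}
\end{thm}

Parts (1) and (2) contain the existence statement of Flapan and Lang, with no restriction to Weil's curves, no condition on the exponents or on the infinite places of $F$, and no missing Euler factors.

Flapan and Lang also ask whether descent of the standard motive of $\lambda$ to a subfield $k'\subset k$ implies descent of the standard motive of $\lambda^a\overline{\lambda}^{n-a}$ \cite[Question 1.2]{FL}. As in their paper, descent refers to a Galois extension and to the underlying motive with rational coefficients. The answer depends on the coefficient field used to form the second standard motive.

\begin{thm}\label{descent thm}
Let $k/k'$ be a Galois extension of number fields, let $\lambda$ be an algebraic Hecke character of $k$, and put $K=\Q(\lambda)$. Suppose that $M_K(\lambda)$ descends to $k'$, and let $\chi=\lambda^a\overline{\lambda}^{\,b}$ with $a,b\in\Z$.
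\begin{enumerate}
\item Both $M_K(\chi)$ and the Chow motive $\Ch(M_K(\chi))$ descend to $k'$.
\item The motive $M_{\Q(\chi)}(\chi)$ need not descend to $k'$. A counterexample is given by $k'=\Q$ and $\chi=\lambda^3$, where $\lambda$ is the character of $\Q(\zeta_{12})$ attached to Weil's curve $y^3=2-2x^4$.
\end{enumerate}
\end{thm}

Some comments on earlier work are in order. The existence of motives for Hecke characters is part of a conjecture of Deligne \cite[\S 8]{Deligne}. It has long been known for absolute Hodge cycles, and for algebraic cycles under the Hodge conjecture \cite[\S 15]{Milne98}. A recent preprint \cite{OpenAI} gives a proof of the Hodge conjecture for CM abelian varieties. Together with Kimura's nilpotence theorem \cite{Kimura}, this implies that every CM motive has some lift to a Chow motive. We do not use that preprint. It does not supply projectors made from divisors, since Hodge classes on CM abelian varieties are not in general polynomials in divisor classes. Nor does it decide the questions of descent treated in the three theorems above, which arise already for absolute Hodge motives. Further comparisons, and the sources of some of our arguments, are given in Section \ref{literature}.

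The paper is organized as follows. Section \ref{cm motives} collects what we need about CM motives and Hecke $L$-functions. In Section \ref{constructing} we construct $\Ch(N)$. The key step is Lemma \ref{layers}, which writes a character of the Serre group as a sum of CM types in a way that respects both of the Galois actions involved. We then prove Theorem \ref{main thm} by studying Schur indices. Section \ref{descending} introduces the descent class of an equivariant character and contains the proofs of Theorems \ref{quaternion thm} and \ref{descent thm}.

\textbf{Notation:} Number fields are subfields of $\Qb\subset\C$, and $G_F=\Gal(\Qb/F)$. Complex conjugation is denoted by $\iota$ or by a bar, and the absolute norm by $\Nm$. Frobenius elements are geometric. A field written as a subscript on a variety or motive denotes base change, except in the symbol $M_K(\chi)$. A motive with coefficients in $E$ is a motive $M$ with a ring homomorphism $E\to\End(M)$. If no coefficients are mentioned, then $E=\Q$. Quaternion algebras are allowed to be split.

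\section{CM motives}\label{cm motives}
This section contains no new results. We recall the Tannakian description of CM motives and explain how Hecke characters fit into it.

\subsection{The Taniyama group}
Let $\CM_F$ be the Tannakian category of absolute Hodge motives over $F$ generated by Artin motives and by potentially CM abelian varieties. We will use the following facts, for which see \cite[II.6, III, IV]{DMOS} and \cite[Chapter I]{Schappacher}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The Betti realization $H_B$ identifies $\CM_F$ with the category of representations of a pro-reductive group $\T_F$ over $\Q$. There is an exact sequence
\[
1\to\cS\to\T_F\to G_F\to1,
\]
where the pro-torus $\cS$ is the Serre group. The $\cS$-equivariant maps between two representations are the morphisms of Hodge structures. They are also the morphisms of motives over $\Qb$, and $G_F$ acts on them through conjugation by $\T_F$. For $k/F$ finite, $\T_k$ is the preimage of $G_k$, and base change and $\Res_{k/F}$ correspond to restriction and induction. Galois descent data are effective.

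\item\label{F2} The character group $X$ of $\cS$ consists of the functions $\xi\colon G_\Q\to\Z$ that factor through the Galois group of a Galois CM field and for which $\xi(g)+\xi(\iota g)$ is a constant, called the weight of $\xi$. For a representation $V$ of $\T_F$, write $V\otimes\Qb=\bigoplus_\xi V_\xi$. Then $V_\xi$ has Hodge type $(\xi(1),\xi(\iota))$. The action of $G_\Q$ on the scalars $\Qb$ permutes the $V_\xi$ through left translations of $\xi$, and the action of $\T_F(\Qb)$ permutes them through right translations. (The latter expresses the fact that the $\sigma$-conjugate of an abelian variety of CM type $\Phi$ has CM type $\sigma\Phi$.)

\item\label{F3} The Galois action on $\ell$-adic realizations is given by a continuous section $G_F\to\T_F(\Q_\ell)$ with Zariski dense image. The density is the Mumford--Tate conjecture for CM abelian varieties \cite{Pohlmann}.

\item\label{F4} Every absolute Hodge motive $N$ over $F$ of weight $w$, whether or not it is in $\CM_F$, has a pairing $N\otimes N\to\Q(-w)$ defined over $F$ that polarizes the Hodge structure $H_B(N)$.
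\end{enumerate}

A \emph{CM type} will mean an element $\Phi\in X$ of weight $1$ with values in $\{0,1\}$. The characters occurring in $H^1_B$ of a potentially CM abelian variety are CM types. Conversely, every CM type occurs in $H^1_B$ of a CM abelian variety over a number field. By Weil restriction, it occurs in $H^1_B$ of a potentially CM abelian variety over any given $F$.

\begin{lem}\label{traces}
Let $\Omega$ be a subfield of $\Qb$. Two $\Omega$-linear representations of $\T_F$ are isomorphic if, for one embedding $j\colon\Qb\hookrightarrow\Qb_\ell$, the resulting representations of $G_F$ have the same Frobenius traces at almost all primes.
\end{lem}
\begin{proof}
By Chebotarev's theorem and \ref{F3}, the two representations have the same character. Both are semisimple by \ref{F1}.
\end{proof}

\subsection{The $L$-function of $\chi$}
We regard an algebraic Hecke character $\chi$ of $k$ as a $\Qb$-valued function on ideals, with $\chi(\fP)=0$ exactly when $\fP$ divides the conductor. Products of characters are always taken to be primitive. The weight $w$ of $\chi$ is defined by $\chi\overline{\chi}=\Nm^w$.

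For $j\colon\Qb\hookrightarrow\Qb_\ell$ and $\fP\nmid\ell$, the character $\chi_j$ is unramified at $\fP$ if and only if $\chi$ is, and then $\chi_j(\Frob_\fP)=j\chi(\fP)$. Let $I_\p$ be an inertia group at $\p$. Since local factors are compatible with induction, we have
\begin{equation}\label{induction}
\det\bigl(1-T\Frob_\p\mid\rho_j^{I_\p}\bigr)=jP_\p(\chi,T)\qquad\text{for all }\p\nmid\ell.
\end{equation}

\begin{defn}\label{match}
Let $M$ be a motive over $F$ with coefficients in $E$, and put $H_j(M)=H^*_{\et}(M,\Q_\ell)\otimes_{E\otimes\Q_\ell}E_j$. We say that $M$ \emph{matches} $\chi$ if
\[
\det\bigl(1-T\Frob_\p\mid H_j(M)^{I_\p}\bigr)=jP_\p(\chi,T)
\]
for all $\ell$, all $j\colon\Qb\hookrightarrow\Qb_\ell$ and all $\p\nmid\ell$. We say that $M$ \emph{almost matches} $\chi$ if, for each $j$, this holds for all but finitely many $\p$.
\end{defn}

\subsection{The standard motive of $\chi$}
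Let $K\supseteq\Q(\chi)$ be a number field. By \cite[Theorem I.4.1]{Schappacher}, there is a motive $M_K(\chi)\in\CM_k$ with coefficients in $K$, of rank one over $K$, such that $G_k$ acts on $H_j(M_K(\chi))$ by $\chi_j$ for every $j$. It is unique up to $K$-linear isomorphism by Lemma \ref{traces}. Define
\[
\rho(\chi)=\Ind_{\T_k}^{\T_F}\bigl(H_B(M_K(\chi))\otimes_K\Qb\bigr).
\]
This $\Qb$-linear representation of $\T_F$ is independent of $K$, and the Galois representation obtained from it by means of $j$ is $\rho_j$. Its conjugate by $g\in G_\Q$, acting on the scalars, is $\rho(g\circ\chi)$. By \eqref{induction}, a model of $\rho(\chi)$ over $E$ is a CM motive with coefficients in $E$ that matches $\chi$.

\section{Constructing a Chow motive attached to $\chi$}\label{constructing}
After some background in \S\ref{background}, we lift CM motives to Chow motives in \S\ref{types} and \S\ref{projectors}. In \S\ref{coefficients} we decide when $\rho(\chi)$ has a model over $E$ and deduce Theorem \ref{main thm}.

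\subsection{Background on Chow motives}\label{background}
We use contravariant Chow motives with rational coefficients, as in \cite{Scholl}. Taking cycle classes sends a Chow motive to an absolute Hodge motive, which we call its realization. Morphisms of Chow motives satisfy Galois descent:
\[
\Hom(M,M')=\Hom(M_{\Qb},M'_{\Qb})^{G_F}.
\]
An abelian variety $A/F$ has a Chow motive $h^1(A)$, compatible with base change, and $\Hom(h^1(A),h^1(A'))=\Hom(A',A)\otimes\Q$ \cite[\S 3]{Scholl}. By Bertini's theorem, $A$ is an isogeny factor of the Jacobian of a smooth projective geometrically connected curve $C/F$ with a rational point. Then $h^1(A)$ is a direct summand of $h^1(C)$. Finally, a homologically trivial endomorphism of the Chow motive of a product of curves is nilpotent \cite{Kimura}.

\subsection{Sums of CM types}\label{types}
Fix $n\ge1$, and let $X_n$ be the set of $\xi\in X$ of weight $n$ with $0\le\xi\le n$. An element of $X_n$ can usually be written as a sum of $n$ CM types in many ways. The relations between these expressions account for the Hodge classes that do not come from divisors. We avoid those classes by selecting one expression for each $\xi$.

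\begin{lem}\label{layers}
One can assign to each $\xi\in X_n$ a multiset $s(\xi)$ of $n$ CM types with sum $\xi$, in such a way that $s$ commutes with left and right translation by $G_\Q$.
\end{lem}
\begin{proof}
Let $\epsilon\colon G_\Q\to\{\pm1\}$ be the character of $\Q(\sqrt{-1})$. For $1\le t\le n$, let $\Phi_t(\xi,\epsilon)$ be the indicator function of
\[
\{g\mid\epsilon(g)=1,\ \xi(g)\ge t\}\ \cup\ \{g\mid\epsilon(g)=-1,\ \xi(g)\ge n+1-t\}.
\]
If $\xi$ factors through the Galois group of the CM field $L$, then $\Phi_t=\Phi_t(\xi,\epsilon)$ factors through that of the CM field $L(\sqrt{-1})$. Suppose $\epsilon(g)=1$. Then $\epsilon(\iota g)=-1$ and $\xi(\iota g)=n-\xi(g)$, so $\Phi_t(\iota g)=1$ exactly when $\xi(g)\le t-1$, that is, when $\Phi_t(g)=0$. Hence $\Phi_t$ is a CM type. For every $g$ there are exactly $\xi(g)$ values of $t$ with $\Phi_t(g)=1$, so $\sum_t\Phi_t=\xi$. Put $s(\xi)=\{\Phi_1,\ldots,\Phi_n\}$.

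A left or right translation carries $\Phi_t(\xi,\epsilon)$ to $\Phi_t(\xi',\pm\epsilon)$, where $\xi'$ is the translate of $\xi$. Since $\Phi_t(\xi',-\epsilon)=\Phi_{n+1-t}(\xi',\epsilon)$, it carries the multiset $s(\xi)$ to $s(\xi')$.
\end{proof}

\subsection{The projectors on $C^n$ and the Chow motives}\label{projectors}
Let $A/F$ be a potentially CM abelian variety and let $U=H^1_B(A,\Q)$. For a multiset $\mathbf{m}$ of $n$ CM types, define
\[
U(\mathbf{m})=\bigoplus_{(\Phi_1,\ldots,\Phi_n)}U_{\Phi_1}\otimes\cdots\otimes U_{\Phi_n},
\]
where the sum is over the distinct orderings of $\mathbf{m}$. Then $U^{\otimes n}\otimes\Qb=\bigoplus_{\mathbf{m}}U(\mathbf{m})$. By Lemma \ref{layers} and \ref{F2}, the sum of the $U(\mathbf{m})$ with $\mathbf{m}\in s(X_n)$ is stable under both $G_\Q$ and $\T_F(\Qb)$, and so is the sum of the remaining terms. We thus get a decomposition of rational representations of $\T_F$,
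\[
U^{\otimes n}=W(A)\oplus W'(A),\qquad W(A)\otimes\Qb=\bigoplus_{\xi\in X_n}U(s(\xi)).
\]
Since $\cS$ acts on $U(s(\xi))$ by $\xi$, we have $W(A)_\xi=U(s(\xi))$. We extend endomorphisms of $W(A)$ by zero on $W'(A)$.

Let $R=\End(h^1(A_{\Qb}))$. Let $\Lambda_A\subseteq\End(h^1(A_{\Qb})^{\otimes n})$ be the $\Q$-span of the maps
\begin{equation}\label{generators}
(r_1\otimes\cdots\otimes r_n)\circ\pi,\qquad r_t\in R,\quad\pi\in S_n,
\end{equation}
where $S_n$ permutes the factors. This is a $G_F$-stable subalgebra.

\begin{prop}\label{algebraicity}
Every $u\in\End_\cS(W(A))$ is the realization of a unique element $\tilde{u}\in\Lambda_A$. The map $u\mapsto\tilde{u}$ is $\Q$-linear and multiplicative. If $u$ commutes with $\T_F$, then $\tilde{u}$ is defined over $F$.
\end{prop}
\begin{proof}
The algebra $R$ is semisimple. Hence so are the skew group algebra $R^{\otimes n}\rtimes S_n$ and its quotient $\Lambda_A$. The kernel of $\Lambda_A\to\End(U^{\otimes n})$ is a nil ideal by Kimura's theorem, so it is zero. We may therefore identify $\Lambda_A$ with its image.

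By Riemann's theorem $R=\End_\cS(U)$, so $R\otimes\Qb=\prod_\Phi\End(U_\Phi)$. It follows that $\Lambda_A\otimes\Qb$ contains the full endomorphism algebra of each summand $U_{\Phi_1}\otimes\cdots\otimes U_{\Phi_n}$. The permutations give isomorphisms between any two summands of the same $U(\mathbf{m})$. Thus $\Lambda_A\otimes\Qb$ contains $\End(U(\mathbf{m}))$ for every $\mathbf{m}$, and in particular it contains
\[
\prod_{\xi}\End\bigl(U(s(\xi))\bigr)=\End_\cS(W(A))\otimes\Qb.
\]
Hence $\End_\cS(W(A))\subseteq\Lambda_A$. Linearity and multiplicativity follow from uniqueness. If $u$ commutes with $\T_F$, then by \ref{F1} all $G_F$-conjugates of $\tilde{u}$ have realization $u$. They lie in $\Lambda_A$, so they are equal, and $\tilde{u}$ descends to $F$.
\end{proof}

\begin{prop}\label{embedding}
Let $V$ be a rational representation of $\T_F$ of weight $n$ whose Hodge types $(p,q)$ satisfy $p,q\ge0$. Then $V$ is a direct summand of $W(A)$ for some potentially CM abelian variety $A/F$.
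\end{prop}
\begin{proof}
The characters $\xi$ occurring in $V$ form a finite set that is stable under left translation, and each has $0\le\xi(1)\le n$. They therefore lie in $X_n$. Choose a potentially CM abelian variety $B/F$ such that all members of the corresponding multisets $s(\xi)$ occur in $H^1_B(B,\Q)$. Then every character of $\cS$ occurring in $V$ occurs in $W(B)$. Consequently, for $P=\Hom_\cS(W(B),V)$, the $\T_F$-equivariant evaluation map
\[
P\otimes W(B)\to V
\]
is surjective.

The group $\T_F$ acts on $P$ through $\Gal(L/F)$ for some finite Galois extension $L/F$. So $P$ is a summand of $Q=\Q[\Gal(L/F)]^m$ for some $m\ge1$. Let $A=(\Res_{L/F}B_L)^m$. Then $H^1_B(A,\Q)=Q\otimes H^1_B(B,\Q)$, and since $\cS$ acts trivially on $Q$ we get $W(A)=Q^{\otimes n}\otimes W(B)$. As $Q$ contains the trivial representation, $Q^{\otimes n}$ contains $P$. The result follows by semisimplicity.
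\end{proof}

The \emph{level} of a pure motive is the largest value of $|p-q|$ among its Hodge types $(p,q)$.

\begin{thm}\label{lifting}
To each nonzero pure motive $N\in\CM_F$ one can attach a Chow motive $\Ch(N)$ over $F$, well defined up to isomorphism and with realization $N$, such that:
\begin{enumerate}
\item $\Ch(N_k)\cong\Ch(N)_k$ for every finite extension $k/F$;
\item the realization map $\End(\Ch(N))\to\End(N)$ has a section that is a ring homomorphism;
\item $\Ch(N)=(C^n,p,r)$ for a curve $C/F$, where $p$ is, over $\Qb$, a rational linear combination of products of divisors. Here $n$ is the level of $N$ if that is positive, and $n=2$ otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
Let $w$ be the weight of $N$, take $n$ as in (3), and put $r=(n-w)/2\in\Z$. Proposition \ref{embedding} applies to $N(-r)$. So $N(-r)\cong eW(A)$ for some $A$ and some idempotent $e\in\End_{\T_F}(W(A))$. By Proposition \ref{algebraicity}, $\tilde{e}$ is an idempotent defined over $F$. Set
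\[
\Ch(N)=\bigl(\tilde{e}\,h^1(A)^{\otimes n}\bigr)(r).
\]

Suppose that $(A',e')$ is another choice. The inclusion $\alpha\colon h^1(A)\to h^1(A\times A')$ and the projection $\beta$ in the other direction respect the spaces $U_\Phi$. Hence $\alpha^{\otimes n}\tilde{e}\beta^{\otimes n}$ is an idempotent of $\Lambda_{A\times A'}$ whose realization lies in $\End_{\T_F}(W(A\times A'))$, and its image is isomorphic to that of $\tilde{e}$. The same applies to $e'$, so we may assume $A=A'$. An isomorphism $eW(A)\cong e'W(A)$ and its inverse give $u,v\in\End_{\T_F}(W(A))$ with $vu=e$ and $uv=e'$. Then $\tilde{v}\tilde{u}=\tilde{e}$ and $\tilde{u}\tilde{v}=\tilde{e}'$, so the two Chow motives are isomorphic.

Part (1) follows by using $(A_k,e)$ to construct $\Ch(N_k)$. For (2), apply Proposition \ref{algebraicity} to $\End(N)=e\End_{\T_F}(W(A))e$. For (3), write $h^1(A)$ as a summand of $h^1(C)$. Each element of $R$ is then given by a rational divisor class on $(C\times C)_{\Qb}$. The correspondence \eqref{generators} is the product of the pullbacks of $n$ such classes along projections $C^n\times C^n\to C\times C$.
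\end{proof}

When the level is positive, the dimension $n$ is the smallest possible, since the cohomology of a variety of smaller dimension has smaller level.

\subsection{The field of coefficients}\label{coefficients}
We return to the notation of Theorem \ref{main thm}. Let $V$ be the Betti realization of $\Res_{k/F}M_{\Q(\chi)}(\chi)$. Then $V\otimes\Qb$ is the sum of the $\rho(\tau\circ\chi)$ for $\tau\colon\Q(\chi)\hookrightarrow\Qb$. Let $\B\subseteq\End_\Q(V)$ be the double commutant of $\T_F$. It is a semisimple $\Q$-algebra, and $\B\otimes\Qb$ is spanned by $\T_F(\Qb)$. Modules over $\B$ and its scalar extensions are representations of $\T_F$. By \ref{F3}, $\B\otimes\Q_\ell$ is spanned by $G_F$.

\begin{lem}\label{good primes}
If $\ell\nmid\Delta$, then $\B\otimes\Q_\ell$ is a product of matrix algebras over fields.
\end{lem}
\begin{proof}
The group $G_{\tilde{k}}$ acts diagonally on $V\otimes\Qb_\ell$, and its eigenvalues lie in completions of $\Q(\chi)$. Its span in $\B\otimes\Q_\ell$ is therefore a product of unramified extensions of $\Q_\ell$. Let $\OK$ be the maximal order of this span. It contains the image of $G_{\tilde{k}}$ and is normalized by $G_F$, so $\Lambda=\sum_{g\in G_F/G_{\tilde{k}}}\OK g$ is an order in $\B\otimes\Q_\ell$.

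Since $\OK/\ell$ is a product of fields, any submodule of a $\Lambda/\ell$-module is the image of an $\OK$-linear projector. Averaging over $G_F/G_{\tilde{k}}$, whose order is prime to $\ell$, makes the projector $\Lambda$-linear. So $\Lambda/\ell$ is semisimple, and hence is a product of matrix algebras over finite fields. By lifting idempotents, write $1=\sum e_t$ in $\Lambda$ with each $e_t\Lambda e_t/\ell$ a finite field. Nakayama's lemma shows that $e_t\Lambda e_t$ is generated by one element as a $\Z_\ell$-algebra, so it is commutative. Every simple factor $\B'$ of $\B\otimes\Q_\ell$ thus has a nonzero idempotent $e$ with $e\B'e$ commutative, which means that $\B'$ is a matrix algebra over a field.
\end{proof}

By a \emph{$w$-pairing} on a representation over a field $\Omega$ of characteristic zero, we mean a perfect, $(-1)^w$-symmetric, equivariant bilinear form with values in $\Omega(-w)$. The space of equivariant forms commutes with extension of $\Omega$, and perfectness is a Zariski open condition. So the existence of a $w$-pairing can be checked after any extension of scalars.

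\begin{prop}\label{sufficiency}
If condition \textup{(c)} of Theorem \ref{main thm} holds, then $\rho(\chi)$ has a model over $E$.
\end{prop}
\begin{proof}
Write $\B\otimes E=\prod_i\B_i$, with $\B_i$ central simple over $Z_i$. The simple $\B\otimes\Qb$-modules $S_{i,\tau}$ are indexed by $i$ and $\tau\in\Hom_E(Z_i,\Qb)$. By (i) and Lemma \ref{traces}, we have $\rho(g\circ\chi)\cong\rho(\chi)$ for $g\in G_E$. Hence the multiplicity $m_i$ of $S_{i,\tau}$ in $\rho(\chi)$ is independent of $\tau$.

Let $d_i$ be the index of $\B_i$. The simple $\B_i$-module becomes $\bigoplus_\tau S_{i,\tau}^{d_i}$ over $\Qb$, so we must show that $d_i\mid m_i$. By the Albert--Brauer--Hasse--Noether theorem, it is enough to show that the local index $d_{i,v}$ divides $m_i$ for every place $v$ of $Z_i$.

Suppose that $v\mid\ell$. If $\ell\nmid\Delta$, then $d_{i,v}=1$ by Lemma \ref{good primes}. If $\ell\mid\Delta$, choose $j$ inducing the place of $E$ below $v$. The model of $\rho_j$ given by (ii) is a $\B\otimes E_j$-module, because $G_F$ spans this algebra. Its component over the factor $\B_i\otimes_{Z_i}Z_{i,v}$ has absolutely simple constituents of multiplicity $m_i$. Therefore $d_{i,v}\mid m_i$.

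The remaining case is that of $v\colon Z_i\hookrightarrow\R$ with $d_{i,v}=2$. Here $E$ has a real place, so (iii) and \ref{F3} show that $\rho(\chi)$ has a $w$-pairing. Write $v=g\tau$ with $g\in G_\Q$ and $\tau\in\Hom_E(Z_i,\Qb)$. Then $\rho'=\rho(g\circ\chi)\otimes_{\Qb}\C$ also has a $w$-pairing, and it contains the simple $\B_i\otimes_{Z_i,v}\C$-module $S$ with multiplicity $m_i$.

Let $Y$ be the simple module over the factor $\B_i\otimes_{Z_i,v}\R$ of $\B\otimes\R$. Its endomorphism algebra is Hamilton's algebra $\mathbb{H}$, and $Y\otimes\C=S\otimes\C^2$. We can embed $Y$ in $V\otimes\R$, where it is a real sub-Hodge structure. A polarization of $V$ as in \ref{F4} restricts to a $w$-pairing on $Y$. The adjoint involution on $\mathbb{H}$ is positive, so it is quaternionic conjugation. It follows that $S\cong S^\vee(-w)$. By Schur's lemma, $S$ has a nonzero equivariant form $\beta$ with values in $\C(-w)$, unique up to scalars, and all such forms on $S\otimes\C^m$ have the shape $\beta\otimes\gamma$. For the form on $Y\otimes\C$, the adjoint involution of $\gamma$ is quaternionic conjugation, so $\gamma$ is alternating. Hence $\beta$ is $(-1)^{w+1}$-symmetric.

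The $w$-pairing on $\rho'$ restricts to a perfect form $\beta\otimes\gamma'$ on the isotypic part $S\otimes\C^{m_i}$. Comparing signs shows that $\gamma'$ is a perfect alternating form. Thus $m_i$ is even, as required.
\end{proof}

The next proposition applies to arbitrary Chow motives, which are not assumed to be of CM type.

\begin{prop}\label{necessity}
If a Chow motive $M$ over $F$ with coefficients in $E$ almost matches $\chi$, then condition \textup{(c)} of Theorem \ref{main thm} holds.
\end{prop}
\begin{proof}
By Chebotarev's theorem, the semisimplification of $H_j(M)$ is a model of the semisimple representation $\rho_j$ over $E_j$, for every $j$. This gives (ii). By \eqref{induction}, a coefficient $x$ of $P_\p(\chi,T)$ then satisfies $j(x)\in E_j$ whenever $\p\nmid\ell$. So almost all primes of $E$ split completely in $E(x)$, and $x\in E$. This gives (i).

Suppose that $v\colon E\hookrightarrow\R$ is a real place. By the Weil conjectures, the realization of $M$ is pure of weight $w$. Its Betti realization $H$ is an $E$-linear representation of the Tannakian group of all absolute Hodge motives over $F$. The summand $H\otimes_{E,v}\R$ of $H\otimes_\Q\R$ is a real sub-Hodge structure, so it has a $w$-pairing by \ref{F4}. Hence $H$ has an $E$-bilinear $w$-pairing, and the Galois representation $H_j(M)$ has a $w$-pairing.

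It remains to pass to the semisimplification. Let $J$ be a maximal totally isotropic subrepresentation of $H_j(M)$. Every subrepresentation of $J^\perp/J$ is nondegenerate, so $J^\perp/J$ is semisimple. The semisimplification of $H_j(M)$ is then
\[
J^\perp/J\ \oplus\ J^{\mathrm{ss}}\ \oplus\ (J^{\mathrm{ss}})^\vee(-w).
\]
The induced form on the first summand and the hyperbolic form on the other two give a $w$-pairing. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{necessity}. If (c) holds, then Proposition \ref{sufficiency} gives $N\in\CM_F$ with coefficients in $E$ that matches $\chi$. By Theorem \ref{lifting}, the action of $E$ lifts to $\Ch(N)$, and this Chow motive has the form required in (b).
\end{proof}

\begin{rem}
Condition (iii) does not follow from the other two. Let $\Gal(L/F)$ be the generalized quaternion group of order $16$, let $\Gal(L/k)$ be its normal subgroup of order $4$, and let $\chi$ be a faithful character of this subgroup. The induced representation is the sum of the two faithful irreducible representations, which are symplectic and not isomorphic. So (iii) fails for $E=\Q$. The character is rational, and the corresponding simple algebra $(-1,-1)_{\Q(\sqrt2)}$ is split at all finite places, so (i) and (ii) hold.
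\end{rem}

\section{Descending the motives attached to powers of $\lambda$}\label{descending}
We now turn to equivariant characters. In \S\ref{descent class} we define a cohomology class that governs descent. We compute it in \S\ref{quaternion}, and in \S\ref{counterexample} we give the counterexample of Theorem \ref{descent thm}.

\subsection{The descent class}\label{descent class}
Let $k/F$ be Galois with group $\Gamma$. For the moment, let $K$ be any number field and let $\phi\colon\Gamma\to\Aut(K)$ be any homomorphism. Let $\chi$ be a $K$-valued character of $k$, put $M=M_K(\chi)$, and write $[x]$ for the action of $x\in K$ on $M$. For $\sigma\in\Gamma$, the conjugate motive ${}^\sigma M$, with $x$ acting by ${}^\sigma[x]$, is $M_K(\chi\circ\sigma^{-1})$. On the other hand, $M$ with $x$ acting by $[\phi(\sigma)x]$ is $M_K(\phi(\sigma)^{-1}\circ\chi)$. Therefore $\chi$ is $\phi$-equivariant if and only if there are isomorphisms
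\begin{equation}\label{semilinear}
f_\sigma\colon{}^\sigma M\to M\qquad\text{with}\qquad f_\sigma\circ{}^\sigma[x]=[\phi(\sigma)x]\circ f_\sigma\quad\text{for all }x\in K.
\end{equation}
Assume this is so. The $K$-linear endomorphisms of $M$ are the $[x]$, so each $f_\sigma$ is unique up to $K^\times$, and
\[
f_\sigma\circ{}^\sigma f_\tau=[c_{\sigma,\tau}]\circ f_{\sigma\tau}
\]
for some $c_{\sigma,\tau}\in K^\times$. Associativity shows that this is a $2$-cocycle. Its class $c(\chi)\in H^2(\Gamma,K^\times)$ is independent of the choices. It is trivial exactly when the $f_\sigma$ can be chosen to form a descent datum.

\begin{lem}\label{properties}
Let $\chi$ and $\chi'$ be $\phi$-equivariant.
\begin{enumerate}
\item We have $c(\chi\chi')=c(\chi)c(\chi')$ and $c(\Nm)=1$.
\item If $\tau\in\Aut(K)$ commutes with $\phi(\Gamma)$, then $\tau\circ\chi$ is $\phi$-equivariant and $c(\tau\circ\chi)=\tau(c(\chi))$.
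\item Let $\eta$ be the character of a quadratic extension $L/k$ with $L/F$ Galois. Then $c(\eta)$ is the image of the class in $H^2(\Gamma,\{\pm1\})$ of the central extension $\Gal(L/F)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use the maps $f_\sigma\otimes f'_\sigma$ on $M_K(\chi\chi')=M_K(\chi)\otimes_KM_K(\chi')$, and the maps $\phi(\sigma)\otimes1$ on $M_K(\Nm)=K\otimes\Q(-1)$. For (2), note that $M_K(\tau\circ\chi)$ is $M$ with $x$ acting by $[\tau^{-1}x]$, and use the same $f_\sigma$.

For (3), the motive $M_\Q(\eta)$ is the part of the Artin motive of $L/k$ on which $\Gal(L/k)$ acts by the sign. A lift $\tilde\sigma\in\Gal(L/F)$ of $\sigma$ gives a $k$-algebra isomorphism $L\otimes_{k,\sigma}k\to L$, and hence $g_\sigma\colon{}^\sigma M_\Q(\eta)\to M_\Q(\eta)$. These maps compose as the lifts do. Take $f_\sigma=\phi(\sigma)\otimes g_\sigma$ on $M_K(\eta)=K\otimes M_\Q(\eta)$.
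\end{proof}

\begin{lem}\label{descent criterion}
Suppose that $K=\Q(\chi)$ and that $M_K(\chi)$ descends to $F$. Then $\chi$ is $\phi$-equivariant for a unique $\phi\colon\Gamma\to\Aut(K)$, and $c(\chi)=1$.
\end{lem}
\begin{proof}
The characters $\tau\circ\chi$, for $\tau\colon K\hookrightarrow\Qb$, are pairwise distinct. Hence $\End(M_K(\chi))=K$. Conjugation by a descent datum $(f_\sigma)$ therefore defines a homomorphism $\phi$ for which \eqref{semilinear} holds. So $\chi$ is $\phi$-equivariant and $c(\chi)=1$. Uniqueness holds because the values of $\chi$ generate $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent thm}(1)]
By Lemma \ref{descent criterion} with $F=k'$, the character $\lambda$ is $\phi$-equivariant for some $\phi$, and $c(\lambda)=1$. If $\lambda$ has weight $w$, then $\chi=\lambda^{a-b}\Nm^{wb}$. So $\chi$ is $\phi$-equivariant, and $c(\chi)=1$ by Lemma \ref{properties}(1). Thus $M_K(\chi)\cong N_k$ for some $N\in\CM_{k'}$, and $\Ch(M_K(\chi))\cong\Ch(N)_k$ by Theorem \ref{lifting}.
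\end{proof}

\subsection{Computing the algebra $D_\chi$}\label{quaternion}
From now on $K$ is a Galois CM field and $\phi\colon\Gamma\to\Gal(K/\Q)$ is an isomorphism. We use $\phi$ to identify $H^2(\Gamma,K^\times)$ with the group of Brauer classes over $\Q$ that are split by $K$. A central element of a group acts trivially on its cohomology, so Lemma \ref{properties}(2) gives
\begin{equation}\label{central}
c(\tau\circ\chi)=c(\chi)\qquad\text{for $\tau$ in the center of }\Gal(K/\Q).
\end{equation}
This applies to complex conjugation, whence $c(\chi)^2=c(\chi\overline{\chi})=c(\Nm)^w=1$. A Brauer class over $\Q$ of order at most two is represented by a unique quaternion algebra. We define $D_\chi$ to be the one representing $c(\chi)$.

\begin{prop}\label{split by F}
If $F\cap K=\Q$, $k=FK$ and $\phi$ is restriction, then $D_\chi\otimes F$ is split.
\end{prop}
\begin{proof}
The de Rham realization $H=H_{\dR}(M)$ is free of rank one over $K\otimes_\Q k$, and $H_{\dR}({}^\sigma M)=H\otimes_{k,\sigma}k$. Define $t_\sigma\colon H\to H$ by $t_\sigma(\omega)=f_\sigma(\omega\otimes1)$. For $x\in K$ and $y\in k$ we have
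\[
t_\sigma([x]\,y\,\omega)=[\sigma x]\,\sigma(y)\,t_\sigma(\omega),\qquad t_\sigma t_\tau=[c_{\sigma,\tau}]\,t_{\sigma\tau}.
\]
As $K\subseteq k$, the subspace $\{\omega\in H\mid[x]\omega=x\omega\text{ for all }x\in K\}$ is a line over $k$. The first identity shows that every $t_\sigma$ preserves it. Let $\omega$ be a basis of this line, and write $t_\sigma\omega=b_\sigma\omega$ with $b_\sigma\in k^\times$. The second identity gives
\[
c_{\sigma,\tau}=b_\sigma\,\sigma(b_\tau)\,b_{\sigma\tau}^{-1}.
\]
So $c(\chi)$ has trivial image in $H^2(\Gamma,k^\times)$. That image is the class of $D_\chi\otimes F$.
\end{proof}

\begin{prop}\label{all occur}
Let $D$ be a quaternion algebra over $\Q$ that is split by $F$. There are a biquadratic CM field $K$ with $F\cap K=\Q$ and a character $\chi$ of $FK$, equivariant for restriction, such that $\Q(\chi)=K$ and $D_\chi\cong D$.
\end{prop}
\begin{proof}
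Let $d$ be the product of the primes that ramify in $D$. Choose a prime $p\nmid2d$ unramified in $F$, and put $u=-pd$. Then $\Q(\sqrt{u})$ splits $D$, so $D\cong(u,v)_\Q$ for some $v\in\Q^\times$. Choose an odd prime $q$ that is unramified in $F$ and split in $\Q(\sqrt{u})$. After multiplying $v$ by a norm from $\Q(\sqrt{u})$, we may assume that $v$ has odd valuation at $q$. Then $K=\Q(\sqrt{u},\sqrt{v})$ is a biquadratic CM field. Each of its quadratic subfields ramifies at $p$ or $q$, so $F\cap K=\Q$. Let $k=FK$.

Let $c_0\in H^2(\Gamma,\{\pm1\})$ be the cup product of the characters attached to $\sqrt{u}$ and $\sqrt{v}$. It defines a nonsplit central extension $\tilde\Gamma$ of $\Gamma$. Its inflation to $H^2(G_F,\{\pm1\})=\mathrm{Br}(F)[2]$ is the class of $D\otimes F$, which is trivial. Hence $G_F\to\Gamma$ lifts to $\tilde\Gamma$, and the lift is surjective because the extension does not split. Its restriction to $G_k$ is a quadratic character $\eta$, and $D_\eta\cong D$ by Lemma \ref{properties}(3).

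Let $h$ be the class number of $K$ and $m$ its number of roots of unity. For an ideal $\fa$ of $k$, write $(N_{k/K}\fa)^h=(\alpha)$ and put $\psi(\fa)=(\alpha/\overline{\alpha})^m$. This is well defined, since the quotient of a unit of $K$ by its complex conjugate is a root of unity. It is an equivariant algebraic Hecke character. Put $\chi=\eta\psi^2$, so that $D_\chi\cong D$. Let $\fP$ lie over a rational prime that splits completely in $k$ and is prime to the conductor of $\eta$, and let $\mathfrak{q}=\fP\cap K$. Then $\chi(\fP)$ generates $(\mathfrak{q}/\overline{\mathfrak{q}})^{2hm}$, an ideal fixed by no nontrivial automorphism of $K$. Hence $\Q(\chi)=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quaternion thm}]
Multiplicativity is Lemma \ref{properties}(1). If $D_\chi$ is split, there is a descent datum satisfying \eqref{semilinear}. It gives $N\in\CM_F$ with $N_k\cong M_K(\chi)$, such that $G_F$ acts on $K\subseteq\End(N_k)$ through $\phi$. The space $H_{\et}^*(N,\Q_\ell)\otimes\Qb_\ell$ is a sum of lines indexed by the embeddings $K\hookrightarrow\Qb_\ell$. The group $G_F$ permutes them transitively with stabilizer $G_k$, and $G_k$ acts by $\chi_j$ on the line indexed by $j|_K$. So this representation is $\rho_j$, and $\Ch(N)$ has the properties stated in (1) by \eqref{induction} and Theorem \ref{lifting}.

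Conversely, suppose that $K=\Q(\chi)$ and that a Chow motive over $F$ almost matches $\chi$. By Propositions \ref{necessity} and \ref{sufficiency}, $\rho(\chi)$ has a rational model $N\in\CM_F$. Over $\Qb$, the representation $H_B(N_k)$ is the sum of the characters attached to $\chi\circ\sigma=\phi(\sigma)\circ\chi$ for $\sigma\in\Gamma$. The same is true of $M_K(\chi)$, so $N_k\cong M_K(\chi)$. Lemma \ref{descent criterion} shows that $D_\chi$ is split. This proves (1).

If $A$ satisfies \eqref{ST condition}, then the realization of $h^1(A_k)$ is $M_K(\lambda_A)$ \cite{ST}. Its natural descent datum satisfies \eqref{semilinear}, so $\lambda_A$ is $\phi$-equivariant and $c(\lambda_A)=1$. Now (2) follows from \eqref{central} and multiplicativity. Part (3) is Proposition \ref{split by F}, together with the fact that an extension of odd degree splits no quaternion division algebra. Part (4) is Proposition \ref{all occur}.
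\end{proof}

\begin{rem}\label{explicit}
For $\lambda_A^a\overline{\lambda}_A^{\,b}$ with $m=a-b\ge1$, the motive can be written down directly. The idempotent $e\in K^{\otimes m}$ belonging to the multiplication map $K^{\otimes m}\to K$ is fixed by $G_F$, and one takes $(e\,h^1(A)^{\otimes m})(-b)$.
\end{rem}

Over $\Q$, equivariance can often be read off from the $L$-series. Call the infinity type of a character of $K$ \emph{primitive} if it does not factor through the norm to a proper subfield.

\begin{cor}\label{abelian}
Let $K$ be an imaginary abelian extension of $\Q$, and let $\chi$ be an algebraic Hecke character of $K$ with primitive infinity type. Then $\chi$ is matched by a Chow motive over $\Q$ if and only if the Dirichlet series $L(\chi,s)$ has rational coefficients.
\end{cor}
\begin{proof}
Necessity was shown in the proof of Proposition \ref{necessity}. Suppose that the coefficients are rational, and let $g\in G_\Q$. Then $\rho(g\circ\chi)\cong\rho(\chi)$, so $g\circ\chi=\chi\circ\sigma$ for some $\sigma\in\Gal(K/\Q)$. The infinity type $\theta\in\Z[\Gal(K/\Q)]$ therefore satisfies $g|_K\,\theta=\theta\sigma$. As $K$ is abelian and $\theta$ is primitive, we get $\sigma=g|_K$. Hence $\chi$ takes values in $K$ and is equivariant for the identity, and Theorem \ref{quaternion thm}(3) applies.
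\end{proof}

The following example shows that one can drop neither the word ``abelian'' here nor the hypothesis on $\phi$ in Proposition \ref{split by F}.

\begin{example}
Let $F=\Q$ and $k=K=\Q\Bigl(\sqrt{-(2+\sqrt2)(3+\sqrt3)}\Bigr)$. This is a CM field containing $\sqrt2$ and $\sqrt3$, and $\Gamma$ is the quaternion group of order $8$, with standard generators $\mathbf{i},\mathbf{j},\mathbf{k}$. Let $\phi$ be the automorphism $\mathbf{i}\mapsto\mathbf{j}\mapsto\mathbf{k}\mapsto\mathbf{i}$. The element $\theta=1+\mathbf{i}+\mathbf{j}+\mathbf{k}$ of $\Z[\Gamma]$ satisfies $\theta\sigma=\phi(\sigma)\theta$ and has trivial left and right stabilizers. Since $\theta+\iota\theta$ is the norm, $\theta$ sends units to roots of unity, that is, to $\pm1$. Writing $\fa^h=(\alpha)$, with $h$ the class number, we obtain a $\phi$-equivariant character $\psi(\fa)=\theta(\alpha)^2$.

Let $\eta$ be the character of $K(\sqrt{2+\sqrt2})/K$, and write $x_d$ for the character of $\Gamma$ attached to $\sqrt{d}$. The field $\Q(\sqrt{2+\sqrt2})$ is cyclic of degree four, so the extension class in Lemma \ref{properties}(3) is $x_2\cup x_2$. Transport by $\phi$ turns it into $x_d\cup x_d$ with $d=3$ or $6$. Hence $D_\eta\cong(d,d)_\Q\cong(d,-1)_\Q$, which ramifies at $3$.

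Now $\chi=\eta\psi^2$ has primitive infinity type, and $\Q(\chi)=K$ as in Proposition \ref{all occur}. Equivariance implies that $L(\chi,s)$ has rational coefficients. But $D_\chi\cong D_\eta$ is not split, so no Chow motive over $\Q$ almost matches $\chi$.
\end{example}

\subsection{The curve $y^3=2-2x^4$}\label{counterexample}
This curve satisfies the hypotheses of \cite{FL} with $F=\Q$. Let $K=\Q(\zeta_{12})$, and let $A/\Q$ be the two-dimensional factor of its Jacobian on which the automorphism $(x,y)\mapsto(ix,\zeta_3y)$ generates $K$. By Weil's theorem \cite{Weil}, the Hecke character $\lambda$ of $A_K$ is given, up to an automorphism of $K$, by
\begin{equation}\label{jacobi}
\lambda(\fP)=-\sum_{\substack{u\in\OK_K/\fP\\u\ne0,1}}\left(\frac{u}{\fP}\right)_4\left(\frac{2-2u}{\fP}\right)_3\qquad(\fP\nmid6).
\end{equation}

\begin{lem}\label{values}
We have $\Q(\lambda)=K$ and $\Q(\lambda^3)=\Q(i)$. If $\fP\mid5$, then $\lambda(\fP)=4\pm3i$.
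\end{lem}
\begin{proof}
The classes $t\in(\Z/12\Z)^\times$ for which the fractional parts of $t/4$ and $t/3$ have sum less than $1$ are $t=1,5$. They form the group $\Gal(K/\Q(i))$. By Stickelberger's theorem, $\lambda(\fP)$ generates the extension to $K$ of $N_{K/\Q(i)}\fP$ or of its conjugate. So $\lambda(\fP)=\zeta\pi$, where $\pi\in\Z[i]$ has norm $\Nm\fP$ and $\zeta$ is a unit. All absolute values of $\zeta$ equal $1$, so $\zeta^{12}=1$. Thus $\lambda^3$ takes values in $\Q(i)$.

Reducing one of the two symbols in \eqref{jacobi} to $1$ gives
\[
\lambda(\fP)\equiv1\pmod{1-\zeta_3},\qquad\lambda(\fP)\equiv\left(\frac{2}{\fP}\right)_3\pmod{1-i}.
\]
If $\fP\mid5$, then $\fP$ is fixed by $\Gal(K/\Q(i))$, so \eqref{jacobi} shows that $\lambda(\fP)\in\Z[i]$. It is a unit multiple of $(2\pm i)^2=3\pm4i$, and it is congruent to $1$ modulo $3$. Hence it equals $4\pm3i$, with cube $-44\pm117i$. In particular, both fields of values contain $i$.

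If $\fP\mid13$, then $2$ is not a cube modulo $\fP$. The image of $\lambda(\fP)$ in $\OK_K/(1-i)=\F_4$ therefore lies outside $\F_2$, and $\lambda(\fP)\notin\Z[i]$. So $\Q(\lambda)=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent thm}(2)]
By Lemma \ref{values}, $M_{\Q(\lambda)}(\lambda)$ is the realization of $h^1(A_K)$, so it descends to $\Q$. Suppose that $M_{\Q(i)}(\lambda^3)$ descends to $\Q$ as well. The $13$-adic realization of the descent is a two-dimensional representation of $G_\Q$ over $\Q_{13}$. Let $t,d\in\Q_{13}$ be the trace and determinant of $\Frob_5$. The square of $\Frob_5$ is a Frobenius element at a prime $\fP\mid5$ of $K$, so its eigenvalues are $-44\pm117i$. Thus $d^2=5^6$ and $t^2-2d=-88$, which gives
\[
t^2=2\cdot9^2\qquad\text{or}\qquad t^2=-2\cdot13^2.
\]
Neither $2$ nor $-2$ is a square in $\Q_{13}$, a contradiction.
\end{proof}

\begin{rem}
The hypotheses that $k/k'$ is Galois and that $K=\Q(\lambda)$ are also needed in Theorem \ref{descent thm}(1). In the two examples below, $L/k'$ is a Galois extension of number fields with group $G$, the field $k$ is fixed by a cyclic subgroup $H$, and $\lambda$ is a faithful character of $H$. The character degrees are taken from \cite{Atlas}.

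First, let $G$ be the Weyl group of $E_8$ and let $H$ be generated by a Coxeter element, of order $30$. Then $\Q(\lambda)=\Q(\lambda^2)=\Q(\zeta_{15})=:K$, and the reflection representation descends $M_K(\lambda)$. A descent of $M_K(\lambda^2)$ would give an $8$-dimensional representation of $G/\{\pm1\}$ that is nontrivial on its simple subgroup $O_8^+(2)$ of index two. The smallest nontrivial degree of that subgroup is $28$.

Second, let $G=6_1.U_4(3)$, acting on the Coxeter--Todd lattice, and let $H$ be its center. With $K=\Q(\zeta_{21})$, this rational representation of dimension $12$ descends $M_K(\lambda)$. A descent of $M_K(\lambda^2)$ would give a faithful $6$-dimensional representation of $3_1.U_4(3)$, whose smallest faithful degree is $15$.
\end{rem}

\subsection{Relationship to earlier results}\label{literature}

\subsubsection{Chow motives of Hecke characters}
Besides \cite{FL}, explicit Chow motives are known for Hecke characters of imaginary quadratic fields \cite{Deninger} and for Jacobi sum characters, as pieces of Fermat varieties (see for instance \cite{Otsubo}). Cutting down tensor powers of $h^1(A)$ by endomorphisms, as in Remark \ref{explicit}, is a classical device \cite{Blasius,Deninger}. Kahn and Otsubo \cite{KO} study the opposite problem of attaching Hecke characters to invertible motives.

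\subsubsection{Hodge structures of CM type}
Abdulali \cite{Abdulali} proved that every effective Hodge structure of CM type occurs in the cohomology of a complex abelian variety; see also \cite{Hazama}. The idea of writing a character of $\cS$ as a sum of CM types comes from this circle of results. What Lemma \ref{layers} adds is a choice that is compatible with both Galois actions. This is what makes the projectors algebraic and defined over the ground field. Motives defined by products of divisors were introduced by Milne \cite{Milne99}. We do not claim that $\Ch$ respects tensor products, or that a Chow motive is determined by its $L$-function.

\subsubsection{Fields of definition and of coefficients}
Models of CM abelian varieties over small fields were studied by Shimura \cite{Shimura} and Yoshida \cite{Yoshida}. The class $c(\chi)$ is modeled on Ribet's obstruction for abelian varieties with real multiplication, which he showed has order at most two \cite{Ribet}. Proposition \ref{split by F} adapts the familiar argument that uses the action of an endomorphism algebra on a tangent space. B\"ockle and Hui \cite{BH} relate potentially abelian compatible systems to CM motives, and show that a semisimple $E$-rational compatible system can be defined over all completions of some finite extension of $E$. Theorem \ref{main thm} concerns the field $E$ itself, and the arguments of \S\ref{coefficients} follow the classical theory of Schur indices of finite groups.

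\end{document}
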